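\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Ic}{\mathscr{I}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Av}{\mathsf{M}}

\title{Topological degree and Hausdorff dimension of codimension one attracting sets in $\Pb^k(\Cb)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the only obstructions for a codimension one attracting set of $\Pb^k(\Cb)$ to be of small topological degree are periodic algebraic subvarieties. For a very general endomorphism, all such attracting sets are therefore of small topological degree. We also prove that a codimension one attracting set either contains a periodic hypersurface or has Hausdorff dimension larger than $2k-2$.
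\end{abstract}

\section{Introduction}

This article is about the size of the attracting sets of a holomorphic endomorphism $f$ of $\Pb^k$, $k\geq2$, of algebraic degree $d\geq2$. These are the compact sets $\Ac=\bigcap_{n\geq 0}f^n(U)$, where $U$ is a \emph{trapping region}, that is, a non-empty open set with $f(\overline U)\subset U$. We consider those of \emph{codimension one}, which are different from $\Pb^k$ and support a non-zero positive closed $(1,1)$-current. Attracting hypersurfaces are the simplest examples. Non-algebraic ones appear in \cite{JW}, and Dinh \cite{Dinh} and Taflin \cite{Taf} developed the general theory of attracting currents.

Following Daurat \cite{Dau}, $f$ is \emph{of small topological degree} on such a set if
\begin{equation}\label{std}
\limsup_{n\to\infty}\big(\sharp (f^{-n}(x)\cap U)\big)^{1/n}<d^{k-1}\quad\text{for all }x\in\Pb^k,
\end{equation}
where preimages are counted with multiplicity. She proved that $\Ac$ then supports a current with bounded potential, which answered a question of Dinh. Under a geometric hypothesis on $U$, Daurat and Taflin \cite{DT} deduced from \eqref{std} the continuity of this potential and exponential equidistribution. They also constructed examples in all dimensions, close to maps with a totally invariant hyperplane. Two problems are left open in \cite{DT}: to describe the set of all parameters for which \eqref{std} holds, and to bound the Hausdorff dimension of $\Ac$ from below. We address both, with no hypothesis on the trapping region.

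Subvarieties will always be closed and irreducible. If $f^p(Y)=Y$, let $\kappa(Y)^p$ be the local degree of $f^p$ at a generic point of $Y$. Our first result is an algebraic criterion.

\begin{theorem}\label{th crit}
Let $\Ac$ be an attracting set of codimension one. Then $f$ is of small topological degree on $\Ac$ if and only if $\Ac$ contains no periodic subvariety $Y$ such that
\begin{equation}\label{heavy}
d^{\dim Y}\kappa(Y)\geq d^{k-1}.
\end{equation}
When this is the case, the bound \eqref{std} is uniform in $x$.
\end{theorem}

Thus in $\Pb^2$ the only obstructions are periodic curves and periodic points with $\kappa\geq d$. One step of the proof uses that totally invariant subvarieties of $\Pb^k$ are linear. This is classical for $k=2$, and it is proved in general in the recent preprint of Luo and Meng \cite{LM}. Without it, we obtain the theorem for all maps whose iterates have no non-linear totally invariant subvariety. The other results do not depend on \cite{LM}.

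The criterion shows that small topological degree is the generic behaviour in the whole space $\mathscr H_d$ of endomorphisms of degree $d$.

\begin{theorem}\label{th gen}
\begin{enumerate}
\item For $f$ in a non-empty Zariski open subset of $\mathscr H_d$, a codimension one attracting set is of small topological degree if and only if it contains no periodic hypersurface.
\item For $f$ outside a countable union of proper algebraic subsets of $\mathscr H_d$, every codimension one attracting set is of small topological degree, and all the $d^{1-k}f_*$-invariant positive closed $(1,1)$-currents it supports have continuous potentials.
\item Among the maps for which a given open set $U$ is a trapping region of a codimension one attracting set, \eqref{std} holds on a dense open subset.
\end{enumerate}
\end{theorem}

Our last result is a dichotomy which holds for every endomorphism.

\begin{theorem}\label{th dim}
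A codimension one attracting set either contains a periodic hypersurface or has Hausdorff dimension strictly larger than $2k-2$. In the second case it is not pluripolar.
\end{theorem}

The proofs rest on a rigidity property of Ruelle's folding entropy \cite{Ru96}. If \eqref{std} fails, the trees of preimages produce an invariant measure $m$ whose folding entropy, counted with multiplicities, is at least $(k-1)\log d$. The trapping region provides a function $H$, with at most logarithmic poles, which is strictly decreased by $d^{1-k}f_*$. Comparing the two at all small scales shows that a certain current has positive Lelong numbers $m$-almost everywhere, so that $m$ lives on a subvariety. This comparison requires $\log\|\Jac f\|$ to be $m$-integrable, and much of the work goes into proving that it is.

Several ingredients come from earlier work. Regularization by automorphisms and the maximality of attracting currents are the basic tools of \cite{Dinh,Taf}. Our use of Jensen's inequality is in the spirit of Ledrappier's invariance principle \cite{Led}. Lemma \ref{le var} is a variational principle of the type studied in \cite{WZ}. Proposition \ref{prop neg} is related to a uniqueness theorem obtained by Daurat \cite{Dau2} in $\Pb^2$ under additional hypotheses, after \cite{BLS}. The volume count in Proposition \ref{prop pos} is a variant of arguments in \cite{dT08,DT}. We do not know whether our results extend to higher codimension.

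Section \ref{sec prel} fixes the notation. The function $H$ is constructed in Section \ref{sec cur} and compared with the folding entropy in Section \ref{sec fold}. Section \ref{sec ent} deals with measures of large entropy. Theorems \ref{th crit} and \ref{th gen} are proved in Section \ref{sec std}, and Theorem \ref{th dim} in Section \ref{sec dim}.

\section{Attracting sets and Green currents}\label{sec prel}

We refer to \cite{Dem,DS} for pluripotential theory and its use in dynamics. Put $s=k-1$. Let $\omega$ be the Fubini--Study form, of mass one, and let $\omega_j=d^{-j}(f^j)^*\omega$. There is a smooth function $v$ with $\omega_{j+1}-\omega_j=d^{-j}\ddc(v\circ f^j)$, and $\omega_j$ converges to the Green current $T$. We write $\Sigma_n\varphi=\sum_{j<n}\varphi\circ f^j$. The letter $C$ denotes constants which may change from line to line.

The operator $\Lambda=d^{-s}f_*$ acts on $(1,1)$-currents, where it preserves the mass of positive closed ones and fixes $T$. It also acts on functions by $\Lambda u(x)=d^{-s}\sum_{f(y)=x}u(y)$, with multiplicities. Note that $\Lambda 1=d$.

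A positive closed $(1,1)$-current of mass one can be written $S=T+\ddc u$ with $u$ a $T$-plurisubharmonic ($T$-psh) function. If $\Lambda S=S$, there is a unique choice $u=u_S$ with $\Lambda u_S=u_S$. The $T$-psh functions with maximum $0$ form a compact family in $L^1$, and for some $\alpha>0$ they satisfy
\begin{equation}\label{psh}
\int e^{-\alpha u}\omega^k\leq C,\qquad \sup_{B(x,e^{-t})}u\geq -Ct\quad(t\geq1).
\end{equation}

An attracting set other than $\Pb^k$ has codimension one if and only if it meets $\supp T^s$ \cite[Proposition 1.1]{Taf}. This is the case if it carries a measure of entropy larger than $(s-1)\log d$ \cite{dT06,Dinh}.

From now on, $\Ac$ is an attracting set of codimension one with trapping region $U$, and $V=\Pb^k\setminus\overline U$. Then $V\neq\varnothing$ and $f^{-1}(V)\subset V$. Let $\Ic$ be the set of $\Lambda$-invariant positive closed $(1,1)$-currents of mass one supported in $\Ac$. It is convex, compact and non-empty. The numbers $N_n=\max_x\sharp(f^{-n}(x)\cap\overline U)$ are submultiplicative, and we put
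$$d_t(\Ac)=\lim_{n\to\infty}N_n^{1/n}=\inf_n N_n^{1/n}.$$

\medskip\noindent\emph{Regularization.}
Let $\rho$ be a smooth radial probability measure on a small ball of complex matrices $X$ of size $k+1$, with positive density inside the ball. For $u\in L^1(\Pb^k)$ put $\Av u(x)=\int u((I+X)x)\,d\rho(X)$. This function is continuous. If $G$ is a logarithmically homogeneous psh function on $\Cb^{k+1}$ defining $S=T+\ddc u$, put
$$g_S([z])=\int G(z+Xz)\,d\rho(X)-G(z),\qquad u^\natural=u+g_S,\qquad S^\natural=S+\ddc g_S.$$
The vector $Xz$ has a smooth radial law. Hence $u^\natural$ is continuous and $T$-psh, $S^\natural$ is smooth with $S^\natural\leq C\omega$, and $u_1^\natural-u_2^\natural=\Av(u_1-u_2)$. By the submean inequality, $g_S$ is non-negative and lower semicontinuous, and it is positive on $\supp S$. It vanishes outside a neighbourhood of $\supp S$, which is as small as we wish if $\rho$ is concentrated enough.

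Suppose that $g_S$ vanishes outside a set $E$. We have $\int\Lambda^ng_S\,\omega^k=d^{-sn}\int g_S\,(f^n)^*\omega^k$ and $(f^n)^*\omega^k\leq C^n\omega^k$. Split this integral according to whether $g_S$ exceeds a large multiple of $n$. By \eqref{psh} we get, uniformly in $S$,
\begin{equation}\label{gS}
\int\Lambda^ng_S\,\omega^k\leq Cn\int\Lambda^n\mathbf 1_E\,\omega^k+C2^{-n}.
\end{equation}

\medskip\noindent\emph{Inverse branches.}
Put $L=c-\log\|\Jac f\|$ with $c$ a large constant, so that $L\geq1$ and $\ddc L\leq C\omega$. The quantitative inverse function theorem gives the following property, which persists when $c$ is increased.
\begin{quote}
(IB) If $t\geq3L(y)$, then $f$ has an inverse branch on $B(f(y),e^{-t})$ which sends $f(y)$ to $y$, with Lipschitz constant at most $2\|(D_yf)^{-1}\|\leq e^{L(y)}$.
\end{quote}
Two inverse branches on a ball which differ at one point differ at every point.

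\section{Pluripotential theoretic properties of invariant currents}\label{sec cur}

The objects provided by the next proposition are fixed for the rest of the paper.

\begin{proposition}\label{prop H}
There exist a current $\tau\in\Ic$, an open set $\Omega\subset\overline U$ with $\Gamma:=f(\overline\Omega)\subset\Omega$, a neighbourhood $O$ of $\Gamma$ and a Borel function $H\colon\Pb^k\to[0,\infty]$ such that:
\begin{enumerate}
\item $H\geq\Lambda H+d\,\mathbf 1_O$ and $H\leq C(1+|u_\tau|)$;
\item each component of $\Pb^k\setminus\Gamma$ meets $V$ or is contained in $\Omega$;
\item every current of $\Ic$ is supported in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A convex combination of a dense sequence in $\Ic$ gives $S_0\in\Ic$ whose support contains those of all the currents of $\Ic$. Let $\Pc$ be the family of $T$-psh functions equal to $u_{S_0}$ on $V$. It is uniformly bounded from above, and its regularized upper envelope $v_0$ belongs to $\Pc$. Since $f^{-1}(V)\subset V$, we have $\Lambda\Pc\subset\Pc$. So $v_n=\Lambda^nv_0$ is a decreasing sequence with $v_n\geq u_{S_0}$. Its limit is the potential $u_\tau$ of a current $\tau\in\Ic$.

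For $n\geq1$, the current $T+\ddc v_n$ is supported in $f(\overline U)$. Hence, if $\rho$ is concentrated enough, $v_n^\natural\in\Pc$ and so $v_n^\natural\leq v_0$. In particular, all the $v_n$ are bounded. Put $h=v_0-u_\tau\geq0$, so that $\Lambda h=v_1-u_\tau$. From $v_0\geq v_1^\natural$ and $v_N\leq v_N^\natural$ we obtain
\begin{equation}\label{hM}
h\geq g_\tau+\Av\Lambda h,\qquad v_0-v_N\geq\Av(v_1-v_N).
\end{equation}

Let $\Omega$ be the set of points near which $h$ is bounded below by a positive constant. It contains $\supp\tau$ by \eqref{hM}, and it misses $V$. If $x\in\overline\Omega$, then $\Lambda h>0$ on open sets arbitrarily close to $f(x)$, because $f$ is open. So $\Av\Lambda h$ is positive on $\Gamma=f(\overline\Omega)$, and $\Gamma\subset\Omega$ by \eqref{hM}. Also $\supp\tau=f(\supp\tau)\subset\Gamma$.

The continuous functions $\Av(v_1-v_N)$ increase to $\Av\Lambda h$. By Dini's theorem, there are $N$ and $a>0$ with $v_0-v_N\geq a$ on a neighbourhood $O$ of $\Gamma$. The function $H=\frac da\sum_{j<N}(v_j-u_\tau)$ satisfies $H=\Lambda H+\frac da(v_0-v_N)$, which gives 1.

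Let $W$ be a component of $\Pb^k\setminus\Gamma$ which misses $V$. Since $h\geq a$ near $\partial W$, the function equal to $\max(v_0,u_\tau+a)$ on $W$ and to $v_0$ elsewhere belongs to $\Pc$. Hence $h\geq a$ on $W$, which gives 2.

Finally, let $W$ be a component which meets $V$. On $W$ the function $u_{S_0}-u_\tau$ is psh and non-positive, and it vanishes on $W\cap V$. By the maximum principle it vanishes on $W$, and so does $S_0$. Thus $\supp S_0\subset\Omega$ by 2, and $\supp S_0=f(\supp S_0)\subset\Gamma$.
\end{proof}

\begin{lemma}\label{le chain}
Let $(Y_n)_{n\geq0}$ be irreducible hypersurfaces contained in $\Gamma$ such that $f(Y_{n+1})=Y_n$. Then $Y_0$ is periodic.
\end{lemma}

\begin{proof}
Put $a_n=\int\Lambda^n\mathbf 1_O\,\omega^k$. Iterating Proposition \ref{prop H}(1) gives $d\sum_n\Lambda^n\mathbf 1_O\leq H$, so $\sum a_n<\infty$. We can therefore choose a sequence of integers $n$ along which $na_n\to0$ and $\Lambda^n\omega$ converges to a current $\Xi$ of mass one.

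The currents $S_j=[Y_j]/\deg Y_j$ satisfy $\Lambda S_{j+1}=S_j$. Take $\rho$ so concentrated that all the $g_{S_j}$ vanish outside $O$. Then
$$S_j=\Lambda^nS_{j+n}^\natural-\ddc\Lambda^ng_{S_{j+n}}\leq C\Lambda^n\omega-\ddc\Lambda^ng_{S_{j+n}}.$$
By \eqref{gS}, the last term tends to $0$ along our sequence. So $S_j\leq C\,\Xi$ with $C$ independent of $j$. Hence there are at most $C$ distinct hypersurfaces $Y_j$. Two of them coincide, and $Y_0$ is an image of a periodic hypersurface.
\end{proof}

\begin{corollary}\label{cor int}
Assume that $\Ac$ contains no periodic hypersurface. Let $S\in\Ic$ and let $P$ be a non-zero homogeneous polynomial. Then $\log\|P\|$ is integrable with respect to $S\wedge T^s$ and to $S\wedge\omega_j^s$, with a bound independent of $j$. In particular the same holds for $L$, and $S\wedge T^s$ gives no mass to proper subvarieties.
\end{corollary}

\begin{proof}
We may assume that $P$ is irreducible. Let $Y_0=\{P=0\}$ and suppose that $u_S\equiv-\infty$ on $Y_0$. Since $u_S=\Lambda u_S$, each point of $Y_0$ has a preimage where $u_S=-\infty$. Hence $u_S\equiv-\infty$ on some component $Y_1$ of $f^{-1}(Y_0)$. Repeating this, we get a sequence $(Y_n)$ as in Lemma \ref{le chain}, contained in $\supp S$. This contradicts our assumption.

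So $u_S$ is integrable on $Y_0$. Stokes' formula, applied to decreasing regularizations, gives
$$\int\log\|P\|\;S\wedge\omega_j^s=\int u_S\,[Y_0]\wedge\omega_j^s+O(1).$$
The right-hand side is bounded by the Chern--Levine--Nirenberg inequality, as the $\omega_j$ have uniformly bounded potentials. The case of $S\wedge T^s$ follows by semicontinuity.
\end{proof}

\section{Folding entropy and Lelong numbers}\label{sec fold}

Let $m$ be an invariant probability measure. Define $f^*m$ by $\langle f^*m,\varphi\rangle=\int f_*\varphi\,dm$. Then $m=w\,f^*m$ with $0\leq w\leq1$, and $f_*w=1$ $m$-almost everywhere. Put
$$F(m)=-\int\log w\,dm.$$
The conditional probability of $y$ given $f(y)$ is $w(y)\deg_yf$, where $\deg_yf$ is the local degree. Therefore
\begin{equation}\label{F0}
F(m)=F_0(m)+\int\log\deg_yf\,dm(y),
\end{equation}
where $F_0(m)=H_m(\mathcal B\mid f^{-1}\mathcal B)$ is the folding entropy and $\mathcal B$ is the Borel $\sigma$-algebra. We have $F_0(m)\leq h(m)$, since for a finite partition $\mathcal Q$ the entropy $H_m(\mathcal Q\mid f^{-1}\mathcal B)$ is at most $H_m(\mathcal Q\mid\bigvee_{j\geq1}f^{-j}\mathcal Q)$. The function $w$ is also the one associated with almost every ergodic component of $m$. So $F(m)$ is the average of $F$ over these components.

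\begin{lemma}\label{le var}
\begin{enumerate}
\item For every $\varepsilon>0$ there is a smooth function $\psi\geq0$ with $f_*e^{-\psi}\leq1$ and $\int\psi\,dm\leq F(m)+\varepsilon$.
\item There is an ergodic measure $m$ on $\Ac$ with $F(m)\geq\log d_t(\Ac)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$. Choose continuous functions $w_j$ with values in $[\delta,1+\delta]$ which converge to $w+\delta$ almost everywhere for $f^*m$. Put $\psi_j=\log(f_*w_j)\circ f-\log w_j$. Then $f_*e^{-\psi_j}=1$, so $\psi_j\geq0$, and
$$\lim_j\int\psi_j\,dm=\log(1+d^k\delta)-\int\log(w+\delta)\,dm\leq F(m)+d^k\delta.$$
Approximating $\psi_j$ from above by smooth functions gives 1.

Let $\sigma_n$ be the equidistributed probability measure on a set $f^{-n}(x_n)\cap\overline U$ with $N_n$ points, counted with multiplicity. Let $m$ be a limit value of $m_n=\frac1n\sum_{j<n}f^j_*\sigma_n$. It is invariant and supported in $\Ac$. If $f_*e^{-\psi}\leq1$, then $f^n_*e^{-\Sigma_n\psi}\leq1$, and Jensen's inequality gives $N_n\exp(-n\int\psi\,dm_n)\leq1$. Hence $\int\psi\,dm\geq\log d_t(\Ac)$. By 1, $F(m)\geq\log d_t(\Ac)$, and some ergodic component satisfies the same inequality.
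\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop lelong}
Let $m$ be an invariant probability measure on $\Gamma$ with $L\in L^1(m)$ and $F(m)\geq s\log d$. Then $\tau$ has a positive Lelong number at $m$-almost every point. In particular, $m$ is carried by countably many proper subvarieties.
\end{proposition}

\begin{proof}
Put $H_t(x)=\inf_{B(x,e^{-t})}H$, which increases with $t$. Choose $t_0\geq1$ such that $B(x,e^{-t_0})\subset O$ for all $x\in\Gamma$. We may assume that $L\geq t_0$. By Proposition \ref{prop H}(1) and \eqref{psh},
$$1\leq H_t(x)\leq Ct\qquad\text{for }x\in\Gamma,\ t\geq t_0.$$
Moreover, $H_t(x)=o(t)$ if the Lelong number of $\tau$ at $x$ is zero.

Put $b_t(y)=1+H_{t-L(y)}(y)$ if $t\geq3L(y)$, and $b_t(y)=1$ otherwise. Let $x\in\Gamma$, $t\geq t_0$ and $x'\in B(x,e^{-t})$. Since $x'$ has $d^k$ preimages and $d=d^{-s}d^k$,
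$$H(x')\geq d^{-s}\sum_{f(y')=x'}\big(1+H(y')\big).$$
By (IB), the preimages $y$ of $x$ with $3L(y)\leq t$ give rise to distinct preimages $y'\in B(y,e^{-t+L(y)})$ of $x'$. Therefore $H_t(x)\geq d^{-s}f_*b_t(x)$. When $f_*w(x)=1$, the concavity of the logarithm gives
$$\log H_t(x)\geq-s\log d+\sum_{f(y)=x,\ w(y)>0}w(y)\log\frac{b_t(y)}{w(y)}.$$
Integrating with respect to $m$ and using $F(m)\geq s\log d$, we get
\begin{equation}\label{jensen}
\int(\log b_t-\log H_t)\,dm\leq0\qquad\text{for all }t\geq t_0.
\end{equation}

We now integrate over $t\in[t_0,R]$. Fix $y\in\Gamma$ and write $L=L(y)$. If $3L\leq R$, then $\int_{t_0}^R\log b_t\,dt=\int_{2L}^{R-L}\log(1+H_t)\,dt$, and the complement of $[2L,R-L]$ in $[t_0,R]$ has length at most $3L$. If $3L>R$, the whole interval has length at most $3L$. In both cases
$$\int_{t_0}^R(\log b_t-\log H_t)\,dt\geq J_R(y)-3L\log(CR),$$
where
$$J_R(y)=\int_{2L}^{\max(2L,R-L)}\log\Big(1+\frac1{H_t(y)}\Big)dt\geq0.$$
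By \eqref{jensen}, $\int J_R\,dm\leq3\log(CR)\int L\,dm$. On the other hand, if $L(y)<\infty$ and $H_t(y)=o(t)$, then $J_R(y)/\log R\to\infty$. By Fatou's lemma, such points form a null set. The last assertion follows from Siu's theorem \cite{Siu}.
\end{proof}

\section{Measures of large entropy}\label{sec ent}

We now show that the measures given by Lemma \ref{le var} satisfy the hypotheses of Proposition \ref{prop lelong}. The tool is a large deviation estimate.

For $I=(i_1,\dots,i_s)$, put $\omega_I=\omega_{i_1}\wedge\dots\wedge\omega_{i_s}$. We write $I\geq n$ if all the entries of $I$ are at least $n$. By a \emph{cut-off} we mean a smooth function $\zeta\colon\Pb^k\to[0,1]$ with compact support in $U$ which is equal to $1$ near $\Ac$. The set $\{S\wedge T^s:S\in\Ic\}$ is convex and compact, since $T$ has continuous potentials. Let $E(\varphi)$ be the maximum on this set of the integral of $\varphi$.

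\begin{lemma}\label{le LD}
Let $\zeta$ be a cut-off, let $\varphi\geq0$ be smooth and let $\varepsilon>0$. If $\beta>0$ is small enough, then for all large $n$ and all $I\geq n$,
$$\int\zeta^2e^{\beta\Sigma_n\varphi}\,\omega\wedge\omega_I\leq e^{\beta(E(\varphi)+\varepsilon)n}.$$
\end{lemma}

\begin{proof}
Put $b=d^{1/4}$, and assume that $\beta\leq1$ and $e^{\beta\varphi}\leq b$. The constants below do not depend on $j$ or $\beta$. Define
$$\xi_j=\zeta^2e^{\beta\Sigma_j\varphi},\qquad Z_j=\int\xi_j\,\omega\wedge T^s,\qquad Z_j^+=\sup_{I\geq j}\int\xi_j\,\omega\wedge\omega_I.$$
The sequence $Z_j$ increases, and $Z_0>0$ because $\Ac$ meets $\supp T^s$.

\emph{Step 1: comparison of $Z_j^+$ with $Z_j$.}
By the Cauchy--Schwarz inequality, $d\Sigma_j\varphi\wedge d^c\Sigma_j\varphi\leq C\sum_{i<j}b^{j-i}d^i\omega_i$. It follows that the forms $\pm\ddc\xi_j$ and $\xi_j^{-1}d\xi_j\wedge d^c\xi_j$ are bounded above by $C\Psi_j$, where
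$$\Psi_j=e^{\beta\Sigma_j\varphi}\omega+\beta\xi_j\sum_{i<j}b^{j-i}d^i\omega_i.$$
Let $J\geq j$ have $s-1$ entries. Since $\xi_j\leq b^{j-i}\xi_i$, we have
\begin{equation}\label{Psi}
\int\Psi_j\wedge\omega\wedge\omega_J\leq Cd^j\epsilon_j,\qquad\text{where }\ \epsilon_j=d^{-3j/4}+\beta\max_{i<j}Z_i^+.
\end{equation}
Recall that $\omega_{a+1}-\omega_a=d^{-a}\ddc(v\circ f^a)$. By Stokes' formula and \eqref{Psi}, raising one entry of $I\geq j$ from $a$ to $a+1$ changes $\int\xi_j\,\omega\wedge\omega_I$ by at most $Cd^{j-a}\epsilon_j$. Sending all the entries to infinity gives $Z_j^+\leq Z_j+C\epsilon_j$. For $\beta$ small, we deduce by induction that
\begin{equation}\label{Z}
Z_j^+\leq CZ_j,\qquad\epsilon_j\leq C(\beta+d^{-3j/4})Z_j.
\end{equation}

\emph{Step 2: almost closed currents.}
Put $R_j=\Lambda^j(\xi_j\omega)/Z_j$ and $\nu_j=f^j_*(\xi_j\,\omega\wedge T^s)/Z_j$. Then $\nu_j$ is a probability measure, and $R_j$ is a positive current supported in $f^j(\overline U)$. They have the following properties.

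(a) The mass of $R_j$ is bounded, by \eqref{Z}. Since $R_{j+1}=\Lambda(e^{\beta\varphi}R_j)Z_j/Z_{j+1}$, the mass of $R_{j+1}-\Lambda R_j$ is at most $C\beta$.

(b) For every smooth form $\gamma$, the Cauchy--Schwarz inequality and \eqref{Psi} give
$$|\langle R_j,d\gamma\rangle|\leq C_\gamma(\epsilon_jZ_j^+)^{1/2}/Z_j\leq C_\gamma(\beta+d^{-3j/4})^{1/2}.$$

(c) For every smooth function $\psi$ and every $N$,
$$\Big|\int\psi\,d\nu_j-\langle R_j,\psi\,\omega_N^s\rangle\Big|\leq C_\psi d^{-N}.$$
Indeed, $\pm\ddc(\xi_j\cdot\psi\circ f^j)\leq C_\psi(\Psi_j+\xi_jd^j\omega_j)$. So we can raise the entries from $j+N$ to infinity as in Step 1.

\emph{Step 3: conclusion.}
By \eqref{Z}, it suffices to show that $\limsup\frac1n\log Z_n\leq\beta(E(\varphi)+\varepsilon/2)$ for $\beta$ small. Suppose that this fails for a sequence of values of $\beta$ tending to $0$. We have
$$\log(Z_{j+1}/Z_j)=\log\int e^{\beta\varphi}d\nu_j\leq\beta\int\varphi\,d\nu_j+C\beta^2.$$
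Take limits of the Ces\`aro means of $R_j$ and $\nu_j$ along a subsequence realizing the $\limsup$, and then a limit as $\beta\to0$. We obtain a positive current $R$ supported in $\Ac$ and a probability measure $\nu$ with $\int\varphi\,d\nu\geq E(\varphi)+\varepsilon/2$. By (a) and (b), $R$ is invariant and closed. By (c), $\nu=R\wedge T^s$. So $R\in\Ic$, which contradicts the definition of $E(\varphi)$.
\end{proof}

Let $\chi_k\geq-\infty$ denote the smallest Lyapunov exponent of an ergodic measure.

\begin{proposition}\label{prop neg}
Let $m$ be an ergodic measure on $\Ac$ with $h(m)\geq s\log d$ and $\chi_k<0$. Then $m=S\wedge T^s$ for some $S\in\Ic$.
\end{proposition}

\begin{proof}
If not, the Hahn--Banach theorem gives a smooth $\varphi\geq0$ and $\varepsilon>0$ with $\int\varphi\,dm>E(\varphi)+4\varepsilon$. Fix a cut-off $\zeta$, a number $\beta$ as in Lemma \ref{le LD}, and $0<\eta<\frac12\min(\beta\varepsilon,\log d)$. Let $B_n(y,\delta)$ denote the Bowen balls. By the theorems of Brin--Katok \cite{BK} and Birkhoff, if $\delta$ is small there is a set of measure larger than $3/4$ on which, for all large $n$,
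$$m(B_n(y,2\delta))\leq d^{-sn}e^{\eta n},\qquad\Sigma_n\varphi(y)\geq(E(\varphi)+3\varepsilon)n.$$
We also assume that $\zeta=1$ on the $\delta$-neighbourhood of $\Ac$, and that the values of $\varphi$ at points within distance $\delta$ differ by at most $\varepsilon$.

We use Ruelle's stable manifold theorem \cite{Ru79}, which allows critical points and the exponent $-\infty$. For almost every $y$, the set $\bigcap_nB_n(y,\delta/2)$ contains a $\mathcal C^1$ submanifold through $y$ whose tangent space contains a complex line. By transversality, it meets every hyperplane in some non-empty open set of hyperplanes. So there is $c>0$ such that, for $y$ in a set of outer measure larger than $1/2$, these hyperplanes have measure at least $c$.

Intersect the two sets and choose a maximal $(n,2\delta)$-separated subset. It has at least $\frac14d^{sn}e^{-\eta n}$ points $y$, and the balls $B_n(y,\delta)$ are disjoint. Put $\Theta_n=\sum_{j<n}d^j\omega_j$, and let $\Pi$ be a hyperplane meeting $B_n(y,\delta/2)$. As in \cite{Gro}, Lelong's inequality for the graph of $(\mathrm{id},f,\dots,f^{n-1})$ over $\Pi$ gives $\int_{\Pi\cap B_n(y,\delta)}\Theta_n^s\geq c(\delta)>0$. By Crofton's formula, the union $B$ of our Bowen balls satisfies
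$$\int_B\omega\wedge\Theta_n^s\geq c'd^{sn}e^{-\eta n},$$
with $c'>0$ independent of $n$.

Now expand $\Theta_n^s$ into $n^s$ terms, and put $n'=\lfloor n/2\rfloor$. A term with an index smaller than $n'$ contributes at most $d^{sn-n/2}$. On $B$ we have $\zeta=1$ and $\Sigma_{n'}\varphi\geq(E(\varphi)+2\varepsilon)n'$. So by Lemma \ref{le LD}, every other term contributes at most $d^{sn}e^{-\beta\varepsilon n'}$. This contradicts the choice of $\eta$.
\end{proof}

\begin{proposition}\label{prop pos}
Let $m$ be an ergodic measure on $\Ac$ with $F(m)\geq s\log d$ and $\chi_k\geq0$. Then $L\in L^1(m)$ and $m(\Gamma)=1$.
\end{proposition}

\begin{proof}
The integral of $\log\|\Jac f\|$ is the sum of the exponents, so $L$ is integrable. Suppose that $m(\Gamma)<1$. By ergodicity, $m$ is supported in $K=\Pb^k\setminus\Omega$. Fix a cut-off $\zeta$. We will bound the integral of $\Lambda^n\zeta$ near $K$ in two incompatible ways.

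\emph{Upper bound.}
Choose a smooth $\varphi\geq0$ equal to $1$ on $K$ and to $0$ on $\Gamma$. By Proposition \ref{prop H}(3), $E(\varphi)=0$. If $f^n(y)\notin\Gamma$, then $y,\dots,f^{n-1}(y)$ lie in $K$, so $\Sigma_n\varphi(y)=n$. Apply Lemma \ref{le LD} with $\varepsilon=1/2$ and a cut-off $\zeta_1$ equal to $1$ on $\supp\zeta$. It shows that $\Lambda^n(\zeta_1^2\omega)$ has mass at most $e^{-\beta n/2}$ on $\Pb^k\setminus\Gamma$, for large $n$.

Since $\pm\ddc\Lambda^n\zeta\leq C\Lambda^n(\zeta_1^2\omega)$, the Laplacian of $\Lambda^n\zeta$ has mass $O(e^{-\beta n/2})$ on $\Pb^k\setminus\Gamma$. On a ball in this open set, $\Lambda^n\zeta$ is therefore the sum of a non-negative harmonic function and of a Green potential with $L^1$ norm $O(e^{-\beta n/2})$. Moreover, $\Lambda^n\zeta$ vanishes on $V$. By Proposition \ref{prop H}(2), each point of $K$ can be joined to $V$ in $\Pb^k\setminus\Gamma$. Harnack's inequality along chains of balls then gives a neighbourhood $Q$ of $K$ such that
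\begin{equation}\label{up}
\int_Q\Lambda^n\zeta\;\omega^k\leq Ce^{-\beta n/2}.
\end{equation}

\emph{Lower bound.}
Let $\varepsilon>0$. Since $\chi_k\geq0$, Kingman's theorem gives $N$ such that $\ell=\log^+(2\|(Df^N)^{-1}\|)$ satisfies $\int\ell\,dm\leq\varepsilon N$. Let $L_N\in L^1(m)$ be the function which appears in (IB) for $f^N$. By Birkhoff's theorem, for every large multiple $n$ of $N$ there is a set $G\subset\supp m$ with $m(G)\geq1/4$ on which
$$\sum_{j<n/N}\ell\circ f^{jN}\leq3\varepsilon n,\qquad\max_{j<n/N}L_N\circ f^{jN}\leq\varepsilon n,\qquad\prod_{j<n}w\circ f^j\leq d^{-sn}e^{\varepsilon n}.$$
As $m=(\prod_{j<n}w\circ f^j)\,(f^n)^*m$, some $x\in\supp m$ has at least $\frac14d^{sn}e^{-\varepsilon n}$ preimages under $f^n$ in $G$. By (IB), each of them defines an inverse branch of $f^n$ on $B(x,e^{-6\varepsilon n})$, with values in the $e^{-3\varepsilon n}$-neighbourhood of $\Ac$. So $\Lambda^n\zeta\geq\frac14e^{-\varepsilon n}$ on this ball. For $\varepsilon$ small, this contradicts \eqref{up}.
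\end{proof}

\section{Attracting sets of small topological degree}\label{sec std}

The preceding sections combine into the following rigidity statement.

\begin{theorem}\label{th key}
Let $k\geq2$ and let $\Ac\neq\Pb^k$ be an attracting set. Assume that $\Ac$ carries an ergodic measure $m$ which gives no mass to proper subvarieties and satisfies $F(m)\geq s\log d$. Then $\Ac$ contains a periodic hypersurface.
\end{theorem}

\begin{proof}
By \eqref{F0}, $h(m)\geq F_0(m)=F(m)\geq s\log d$. So $\Ac$ has codimension one. Suppose that it contains no periodic hypersurface. If $\chi_k<0$, then $m=S\wedge T^s$ with $S\in\Ic$ by Proposition \ref{prop neg}. Hence $m(\Gamma)=1$ by Proposition \ref{prop H}, and $L\in L^1(m)$ by Corollary \ref{cor int}. If $\chi_k\geq0$, the same two facts hold by Proposition \ref{prop pos}. In both cases, Proposition \ref{prop lelong} contradicts the hypothesis on $m$.
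\end{proof}

\begin{proof}[Proof of Theorem \ref{th crit}]
Let $Y$ be a subvariety of dimension $q$ with $f^p(Y)=Y$. The restriction of $f^p$ to $Y$ has degree $d^{pq}$. So a very general point of $Y$ has $(d^q\kappa(Y))^{pn}$ preimages under $f^{pn}$ in $Y$, counted with multiplicity. Thus \eqref{std} fails if $Y\subset\Ac$ satisfies \eqref{heavy}. We also see that $d^q\kappa(Y)\leq d^k$, and that equality implies $f^{-p}(Y)=Y$.

It remains to find a subvariety of $\Ac$ satisfying \eqref{heavy} when $d_t(\Ac)\geq d^s$. Lemma \ref{le var} gives an ergodic measure $m$ on $\Ac$ with $F(m)\geq s\log d$. Let $Y$ be a subvariety of minimal dimension $q$ with $m(Y)>0$. Its images have measure at least $m(Y)$, and distinct images meet in null sets. So, replacing $Y$ by one of its images, we may assume that it is periodic. Replacing $f$ by an iterate and $m$ by its normalized restriction to $Y$, we may further assume that $f(Y)=Y$ and $m(Y)=1$. Since $m$ gives no mass to proper subvarieties of $Y$, \eqref{F0} becomes
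\begin{equation}\label{FY}
s\log d\leq F(m)=F_0(m)+\log\kappa(Y).
\end{equation}

If $Y=\Pb^k$, we conclude by Theorem \ref{th key}, since periodic hypersurfaces satisfy \eqref{heavy}. If $Y\subset\Ac$, then $F_0(m)\leq h(m)\leq q\log d$ by Gromov's bound \cite{Gro}, so $Y$ itself satisfies \eqref{heavy}.

Assume finally that $Y\neq\Pb^k$ and $Y\not\subset\Ac$, so that $q\geq1$. Let $\zeta$ be a cut-off. By \cite[Proposition 4.7]{Dinh}, the limit values of $d^{-qn}f^n_*(\zeta[Y])$ are positive closed currents of mass $\int\zeta\,[Y]\wedge T^q$. They are supported in $Y\cap\Ac$, and they are multiples of $[Y]$ by the support theorem. Hence they vanish, and $\int\zeta\,[Y]\wedge T^q=0$. The potential of $\omega_j-T$ is $O(d^{-j})$, so Stokes' formula gives
$$\int\zeta\,[Y]\wedge\omega_{j_1}\wedge\dots\wedge\omega_{j_q}\leq Cd^{-\min j_i}.$$
Therefore $\int\zeta\,[Y]\wedge(\sum_{j<n}d^j\omega_j)^q\leq Cn^qd^{(q-1)n}$, and Gromov's argument yields $h(m)\leq(q-1)\log d$. Together with \eqref{FY} and $\kappa(Y)\leq d^{k-q}$, this forces
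$$\kappa(Y)=d^{k-q},\qquad F_0(m)=(q-1)\log d.$$

So $Y$ is totally invariant. By \cite{LM}, it is a linear subspace. The set $\Ac\cap Y$ is a proper attracting set of the endomorphism $f|_Y$ of $Y\simeq\Pb^q$. If $q=1$, this set is finite, which is impossible as $m$ has no atoms. If $q\geq2$, Theorem \ref{th key} applied to $f|_Y$ gives a periodic hypersurface $Y'$ of $Y$ contained in $\Ac$. The local degree is upper semicontinuous, so $\kappa(Y')\geq\kappa(Y)=d^{k-q}$. Thus $Y'$ satisfies \eqref{heavy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th gen}]
Let $g$ be a rational map of $\Pb^1$ of degree $d$ without periodic critical points. The local degrees of its iterates are bounded. So are those of the iterates of its $k$-th symmetric product, which belongs to $\mathscr H_d$. Hence, for some $N$, the Zariski open set of maps $f$ such that $f^N$ has local degree smaller than $d^N$ at every point is not empty.

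For such a map, $\kappa(Y)<d$ for every periodic subvariety $Y$. So the only proper subvarieties satisfying \eqref{heavy} are hypersurfaces, and the last case in the previous proof does not occur. This proves 1, and shows that $d_t(\Ac)<d^s$ when $\Ac$ contains no periodic hypersurface.

By Fakhruddin \cite[Theorem 1.2]{Fak}, outside a countable union of proper algebraic subsets of $\mathscr H_d$, the only periodic subvarieties are points and $\Pb^k$. This gives the first part of 2 and the density in 3. For the openness, observe that $d_t(\Ac)<d^s$ means that $N_n<d^{sn}$ for some $n$, and that $N_n$ is upper semicontinuous in $f$.

Finally, assume that $d_t(\Ac)<d^s$ and let $S\in\Ic$. Take $\rho$ such that $g_S$ vanishes outside $U$. The function $\Lambda u_S^\natural-u_S^\natural$ is continuous and vanishes on $V$, so its image by $\Lambda^n$ is bounded by $Cd^{-sn}N_n$. Hence the continuous functions $\Lambda^nu_S^\natural$ converge uniformly. By \eqref{gS}, $\Lambda^nu_S^\natural-u_S=\Lambda^ng_S$ tends to $0$ in $L^1$. So $u_S$ is continuous.
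\end{proof}

\section{Hausdorff dimension}\label{sec dim}

Pluripolar sets are polar, and so have Hausdorff dimension at most $2k-2$. Theorem \ref{th dim} is therefore a consequence of the following statement.

\begin{theorem}
If $\Ac$ contains no periodic hypersurface, the support of every $S\in\Ic$ has Hausdorff dimension larger than $2s$.
\end{theorem}

\begin{proof}
Put $\nu=S\wedge T^s$. By Corollary \ref{cor int} and Proposition \ref{prop lelong}, $F(\nu)<s\log d$. Lemma \ref{le var} gives $\delta>0$ and a smooth $\psi\geq0$ with
$$f_*e^{-\psi}\leq1,\qquad\int\psi\,d\nu<s\log d-3\delta.$$
The measures $\sigma_j=S\wedge\omega_j^s$ satisfy $f_*\sigma_{j+1}=\sigma_j$. Consider the space of backward orbits $(x_j)_{j\geq0}$, where $f(x_{j+1})=x_j$. Let $\widehat\sigma$ and $\widehat\nu$ be the probability measures on this space for which $x_j$ has law $\sigma_j$ and $\nu$ respectively.

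\emph{Step 1: there are $M$, $n_0$ and a set $G$ with $\widehat\sigma(G)>0$ on which}
\begin{equation}\label{good}
\sum_{j=1}^n\psi(x_j)\leq(s\log d-\delta)n,\qquad\sum_{j=1}^nL(x_j)\leq Mn\qquad\text{for all }n\geq n_0.
\end{equation}
For $\widehat\nu$ this follows from Birkhoff's theorem, and the point is to transfer it to $\widehat\sigma$. Put $\tilde L_j=\min(L,j^2)$. For $j_0\leq N$, let $\eta_N$ be the positive part of the minimum of $1$ and of the numbers
$$(s\log d-2\delta)n-\sum_{j=j_0}^n\psi(x_j),\qquad M_0n-\sum_{j=j_0}^n\tilde L_j(x_j)\qquad(j_0\leq n\leq N).$$
It is a Lipschitz function of $x_N$. By Birkhoff's theorem, there are $M_0$ and $c>0$ such that $\int\eta_N\,d\nu\geq c$ for all large $j_0$ and all $N\geq j_0$. We claim that
\begin{equation}\label{transfer}
\Big|\int\eta_N\;S\wedge(\omega_{N'}^s-\omega_N^s)\Big|\leq C\sum_{j\geq j_0}j\,d^{-j/2}\qquad\text{for all }N'\geq N.
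\end{equation}

By regularization, it suffices to prove this for smooth positive closed forms $S$ of mass one. Write $\omega_{N'}^s-\omega_N^s=\ddc(d^{-N}v'\circ f^N)\wedge\Theta$, where $v'$ is smooth, $\omega$-psh and uniformly bounded, and $\Theta=\sum_{i<s}\omega_{N'}^i\wedge\omega_N^{s-1-i}$. Consider the seminorm given by $\|u\|^2=\int du\wedge d^cu\wedge S\wedge\Theta$. If $u$ is Lipschitz and one of $\pm\ddc u$ is at least $-C\omega$, integration by parts gives $\|u\circ f^a\|^2\leq C\,d^a\sup|u|$. Hence $\|d^{-N}v'\circ f^N\|\leq Cd^{-N/2}$, and
$$\|\eta_N\|\leq\sum_{j=j_0}^N\big(\|\psi\circ f^{N-j}\|+\|\tilde L_j\circ f^{N-j}\|\big)\leq C\sum_{j\geq j_0}j\,d^{(N-j)/2}.$$
Stokes' formula and the Cauchy--Schwarz inequality give \eqref{transfer}.

Let $N'\to\infty$ and fix $j_0$ large. Then $\int\eta_N\,d\sigma_N\geq c/2$ for all $N$. The sets $\{\eta_N>0\}$ decrease with $N$, so their intersection has positive $\widehat\sigma$-measure. By Corollary \ref{cor int}, the integrals $\int L\,d\sigma_j$ are bounded. By the Borel--Cantelli lemma, $\widehat\sigma$-almost surely all the $L(x_j)$ are finite and $L(x_j)=\tilde L_j(x_j)$ for large $j$. This gives \eqref{good}.

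\emph{Step 2: mass of small balls.}
Let $\sigma'$ be the image of $\widehat\sigma|_G$ under $(x_j)\mapsto x_0$. It is a non-zero measure on $\supp S$. Fix $x\in\Pb^k$ and a large $n$, and put $r=e^{-(4M+2)n}$.

Consider an orbit of $G$ with $x_0\in B(x,r)$. By (IB) and \eqref{good}, there is an inverse branch $\gamma$ of $f^n$ on $B(x,3r)$ with $\gamma(x_0)=x_n$, and all its intermediate images have diameter at most $2e^{-n}$. So $\Sigma_n\psi(\gamma(x))\leq(s\log d-\delta)n+1$. Since $f^n_*e^{-\Sigma_n\psi}\leq1$, there are at most $Cd^{sn}e^{-\delta n}$ such branches.

For each of them,
$$\sigma_n\big(\gamma(B(x,r))\big)=d^{-sn}\int_{B(x,r)}\gamma^*S\wedge\omega^s,\qquad\gamma^*S=d^{-n}T+\ddc(u_S\circ\gamma).$$
The function $u_S\circ\gamma$ is bounded above on $B(x,3r)$. As $f$ is Lipschitz, $\gamma(B(x,r))$ contains a ball of radius $C^{-n}r$. So by \eqref{psh}, the supremum of $u_S\circ\gamma$ on $B(x,r)$ is at least $-Cn$. After rescaling, the Chern--Levine--Nirenberg inequality gives $\int_{B(x,r)}\gamma^*S\wedge\omega^s\leq Cn\,r^{2s}$.

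Summing over the branches, we obtain
$$\sigma'(B(x,r))\leq Cn\,e^{-\delta n}r^{2s}.$$
By the mass distribution principle, $\supp S$ has Hausdorff dimension at least $2s+\delta/(4M+2)$.
\end{proof}

\end{document}
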